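\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Stability on non-K\"ahler elliptic surfaces]
{Stability of filtrable rank-2 bundles on non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the stability criterion of
Br\^{\i}nz\u{a}nescu and Moraru for filtrable rank-2 vector bundles on
non-K\"ahler elliptic surfaces, allowing arbitrary jumps and multiple fibres.
The criterion stated in their preprint needs two corrections; we prove the
corrected statement, and show by examples that both are necessary.
\end{abstract}

\maketitle

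\section{Introduction}

Stable bundles on non-K\"ahler elliptic surfaces have been studied on Hopf
surfaces \cite{BH,M1}, on principal elliptic bundles \cite{T}, and in general
by Br\^{\i}nz\u{a}nescu and Moraru \cite{BM}. A rank-2 bundle with no subsheaf
of rank one is stable by definition, so the question is which of the remaining,
\emph{filtrable}, bundles are stable. It is answered by the main theorem of
\cite{BM}, Theorem 3.9, on which the description of the graph map in that paper
is based. One removes the jumps of a filtrable bundle $E$ by elementary
modifications and obtains an extension of line bundles. The stability of $E$ is
then expressed in terms of the total length $\nu$ of the jumps and of the fibres
on which the extension splits.

The proof in \cite{BM} uses the classification of line bundles with a given
spectral cover, and computes the destabilising bundles by means of
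Grothendieck--Riemann--Roch and relative Serre duality. We know of no other
proof in that generality. Destabilising bundles are treated again in
\cite[\S3.3]{BoM} for principal elliptic bundles, and in
\cite[Theorem 3.6]{M2} and \cite[\S6]{Bo} for Hopf surfaces, where extensions
of line bundles are classified explicitly.

Our proof needs none of these tools. It rests on two observations. First, if $Z$
is the zero scheme of a maximal line subsheaf of $E$, then the lengths of the
jumps are the coefficients of the smallest divisor containing $Z$. All the jumps
can therefore be removed in one step, whether or not they lie on multiple
fibres. Second, the line subsheaves of the resulting extension can all be read
off from a single connecting homomorphism on the base curve.

Allowable elementary modifications are taken from \cite{F}. The plan of removing
the jumps without changing the destabilising bundles, and then taking direct
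images, comes from \cite{M1,BM}. It is noted in \cite{M2} that the modifications
take place along the fibres through $Z$, and the inductive step in
Lemma \ref{jumps} is the familiar passage to a residual scheme. Our contribution
is the use of the two observations above in place of the computations of
\cite{BM}.

We must point out that \cite[Theorem 3.9]{BM} is false as printed, so that what
we prove is a corrected statement, with the same hypotheses and again a
necessary and sufficient condition in each of the three cases. On surfaces
without multiple fibres, parts (ii) and (iii) are unchanged. Part (i) lacks a
term measuring the instability of a bundle on the base, and a term
$\deg\omega_{X/B}$ coming from the multiple fibres has to be deleted from all
three parts. References to \cite{BM} are to the preprint of June 2003; we have
not consulted the journal version, and we do not re-examine the results on
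moduli spaces.

The paper is arranged in the following way. The second section contains the two
observations. In the third, we recall the notion of degree and prove the
criterion, Theorem \ref{main}. The last section compares it with the printed
statement and gives the counterexamples.

\section{Holomorphic vector bundles}

Let $\pi:X\to B$ be a minimal non-K\"ahler elliptic surface. We use the
following standard facts about $X$ (see \cite{BPV,Br,BM1}). Each fibre of $\pi$
has the form $m_FF$, where $m_F\geq1$ and $F$ is a smooth elliptic curve, called
a \emph{reduced fibre}. The class of a fibre in $H^2(X,\mathbb{R})$ is zero.
There is a cyclic covering $B'\to B$, with group $\Gamma$ of order $m$, such
that the normalisation $X'$ of $X\times_BB'$ is a principal bundle
$\pi':X'\to B'$ under an elliptic curve $T$. We write
$\psi:X'\to X=X'/\Gamma$ for the projection and $T_b$ for the fibre of $\pi'$
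over $b$. If there are no multiple fibres, we take $X'=X$.

The class of a fibre vanishes on $X'$ as well, by pull-back. On both surfaces,
therefore, \emph{every line bundle has degree zero on every reduced fibre, and
the reduced fibres are the only irreducible curves}.

In suitable local coordinates, $\pi$ is $(t,w)\mapsto t^{m_F}$ and $B'\to B$ is
$s\mapsto s^a$. As $\pi'$ has no multiple fibres, $a=em_F$ for an integer $e$,
and $\psi$ is given by
\begin{equation}\label{local}
(s,w)\longmapsto(t,w)=(s^e,w).
\end{equation}
In particular, $\psi$ is finite and flat.

\subsection{Line bundles}

Let $N$ be a line bundle on $X'$. The number $h^0(T_b,N)=h^1(T_b,N)$ is $1$ if
$N|_{T_b}$ is trivial and $0$ otherwise. By Grauert's semicontinuity and base
change theorems, there are two possibilities.

(A) $N$ is trivial on every fibre. Then $N=\pi'^*H$ for the line bundle
$H=\pi'_*N$. Translations act trivially on $H^1(T,\cO_T)$, so
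$R^1\pi'_*\cO_{X'}\cong\cO_{B'}$ and $R^1\pi'_*N\cong H$.

(B) $N$ is trivial on only finitely many fibres. Then $\pi'_*N=0$ and
$R^1\pi'_*N$ is a torsion sheaf.

In both cases the fibre of $R^1\pi'_*N$ at $b$ is $H^1(T_b,N)$, because
$R^2\pi'_*$ vanishes.

\subsection{Rank-2 vector bundles}

A \emph{line subsheaf} of a rank-2 bundle is an invertible subsheaf. It is
\emph{maximal} if it lies in no larger one; equivalently, its inclusion has only
isolated zeros. Every subsheaf of rank one lies in a unique maximal line
subsheaf, its saturation. The destabilising bundles of \cite{BM} are maximal
line subsheaves.

\subsubsection{Bundles without jumps}\label{without}

Consider an extension of line bundles
\[ 0\to K'\to G\to Q'\to0 \]
on $X'$, and put $N=K'\otimes Q'^{-1}$ and $V=\pi'_*(Q'^{-1}\otimes G)$. Taking
direct images gives the exact sequence
\begin{equation}\label{sigma}
0\to\pi'_*N\to V\to\cO_{B'}\stackrel{\sigma}{\longrightarrow}R^1\pi'_*N.
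\end{equation}
The value of $\sigma(1)$ at $b$ is the class of the extension restricted to
$T_b$. Thus the extension splits exactly over the zeros of $\sigma$.

As in the proof of \cite[Proposition 3.5]{BM}, fibres are counted with
multiplicity. In case (A), if $\sigma\neq0$, the number of split fibres is the
degree of the divisor of $\sigma$. In case (B), each stalk of $R^1\pi'_*N$ has
the form $\mathbb{C}\{s\}/(s^a)$, and the image of $\sigma$ is generated by
$s^c$ for some $0\leq c\leq a$. The fibre counts $c$ times as split and $a-c$
times as non-split. The number of non-split fibres is therefore $\deg A$, where
$A$ is the effective divisor defined by $\ker\sigma=\cO_{B'}(-A)$.

\begin{lemma}\label{extensions}
(i) If $N=\pi'^*H$ and $\sigma=0$, then $V$ is a rank-2 bundle and
$G=Q'\otimes\pi'^*V$. The maximal line subsheaves of $G$ are the
$Q'\otimes\pi'^*M$, where $M$ is a line subbundle of $V$.

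(ii) If $N=\pi'^*H$ and $\sigma\neq0$, then the extension splits on $\deg H$
fibres, and $K'$ is the only maximal line subsheaf of $G$.

(iii) In case {\rm(B)}, $G$ has exactly one maximal line subsheaf other than
$K'$, and it is isomorphic to $Q'\otimes\pi'^*\cO_{B'}(-A)$.
\end{lemma}

\begin{proof}
Let $L\neq K'$ be a maximal line subsheaf. The map $L\to Q'$ is non-zero and its
divisor is a sum of fibres, so $L\cong Q'\otimes\pi'^*M$ for a line bundle $M$
on $B'$. By adjunction, the inclusion of $L$ factors as
\[ Q'\otimes\pi'^*M\longrightarrow Q'\otimes\pi'^*V
\stackrel{\mathrm{ev}}{\longrightarrow}G, \]
for a map $M\to V$ whose composite with $V\to\cO_{B'}$ is non-zero.

In (i), \eqref{sigma} makes $V$ an extension of $\cO_{B'}$ by $H$, and
$\mathrm{ev}$ is an isomorphism by the five lemma. The pull-back of a map
$M\to V$ has isolated zeros only if it has none, and $K'$ corresponds to $M=H$.
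This proves (i).

In (ii), $\sigma$ is a non-zero section of $H$, so it has $\deg H$ zeros. It is
injective as a map of sheaves, so $V\to\cO_{B'}$ is zero and $L$ cannot exist.

In (iii), $V=\cO_{B'}(-A)$, and the image of $\mathrm{ev}$ is a line subsheaf
$L_0$ not contained in $K'$. Every $L$ as above lies in $L_0$, hence equals
$L_0$; and there is such an $L$, namely the saturation of $L_0$.
\end{proof}

\subsubsection{Bundles with jumps}

Let $E$ be a rank-2 bundle on $X$ with determinant $\delta$. It has a
\emph{jump} at a reduced fibre $F$ if $E|_F$ has a quotient line bundle
$\lambda$ of negative degree. This quotient is unique, and the kernel of
$E\to\lambda$ is a rank-2 bundle with determinant $\delta(-F)$, the
\emph{allowable elementary modification} of $E$ at $F$. The \emph{length} of the
jump is the number of successive modifications needed to remove it. We write
$\overline{E}$ for the result of removing all the jumps. The same definitions
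apply on $X'$.

Suppose that $K\subset E$ is a maximal line subsheaf, and put
$Q=K^{-1}\otimes\delta$. The exterior product with $K$ is a map $q:E\to Q$ with
kernel $K$ and image $Q\otimes I_Z$, where $Z$ is the finite zero scheme of
$K\to E$. Let $l_F$ be the least integer $l\geq0$ such that
$\cO_X(-lF)\subset I_Z$ near $F$. Since the reduced fibres are disjoint and are
the only curves,
\[ D=\sum_Fl_FF \]
is the smallest effective divisor containing the scheme $Z$.

\begin{lemma}\label{jumps}
(i) $E$ jumps at $F$ if and only if $l_F>0$, and the length of the jump is
$l_F$. Moreover $\overline{E}=q^{-1}(Q(-D))$, so that there is an extension
\[ 0\to K\to\overline{E}\to Q(-D)\to0. \]

(ii) Every line subsheaf of $E$ lies in $\overline{E}$.

(iii) $\overline{\psi^*E}=\psi^*\overline{E}$.
\end{lemma}

\begin{proof}
(i) If $Z$ misses $F$, then $E|_F$ is an extension of line bundles of degree
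zero, and there is no jump. If $Z$ meets $F$, the image of $E|_F\to Q|_F$ is a
non-zero proper subsheaf, hence a line bundle of negative degree. So $E$ jumps,
and its allowable modification is $q^{-1}(Q(-F))$. In this bundle $K$ is still
maximal, and the exterior product with $K$ is the restriction of $q$, with
values in $Q(-F)$. By induction, the $j$-th modification is $q^{-1}(Q(-jF))$,
and the process stops as soon as this maps onto $Q(-jF)$ near $F$, that is, when
$j=l_F$.

(ii) If a line subsheaf $L$ is not contained in $K$, then $q(L)=Q(-C)$ for an
effective divisor $C$ containing $Z$. Hence $C\geq D$.

(iii) The proof of (i) applies to $\psi^*K\subset\psi^*E$, whose zero scheme is
$\psi^{-1}Z$. In the coordinates \eqref{local}, $\cO_{X'}$ is free over $\cO_X$
with basis $1,s,\dots,s^{e-1}$. So $s^j\in I_Z\cO_{X'}$ if and only if
$t^{\lfloor j/e\rfloor}\in I_Z$, and the smallest divisor containing
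$\psi^{-1}Z$ is $\psi^*D$. Thus $\overline{\psi^*E}$ is the kernel of
$\psi^*E\to\psi^*(Q|_D)$, which is $\psi^*\overline{E}$ by flatness.
\end{proof}

\begin{remark}
In \cite{BM}, the length of a jump at a multiple fibre is measured after a base
change ramified to order $m_F$. This is the case $e=1$ of the last computation,
so the two definitions agree.
\end{remark}

\section{Stable rank two bundles}

\subsection{Degree and stability}

Fix any Gauduchon metric on $X$, that is, a hermitian metric whose
$(1,1)$-form $\Omega$ satisfies $\partial\bar\partial\Omega=0$ \cite{G}. For
line bundles $L$ on $X$ and $L'$ on $X'$, set
\[ \deg L=\int_Xc_1(L,h)\wedge\Omega,\qquad
\deg L'=\frac1m\int_{X'}c_1(L',h')\wedge\psi^*\Omega. \]
These numbers do not depend on the hermitian metrics $h$ and $h'$, and
$\deg\psi^*L=\deg L$. By the Poincar\'e--Lelong formula, a non-zero effective
divisor has positive degree, and
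$\deg\cO_{X'}(T_b)=\frac1m\int_{T_b}\psi^*\Omega$. Integration along the fibres
commutes with $\partial\bar\partial$, so this integral is a harmonic function of
$b$, hence constant. We scale $\Omega$ to make it $1$. Then
\begin{equation}\label{degrees}
\deg\pi'^*H=\frac{\deg H}{m},\qquad\deg\cO_X(F)=\frac1{m_F},
\end{equation}
the second formula holding because $\psi^*(m_FF)$ is a sum of $m$ fibres. This
is the normalisation of \cite{BM}.

A rank-2 bundle with determinant $\delta$ is \emph{stable} if all its line
subsheaves have degree less than $\deg\delta/2$. It suffices to test the maximal
ones.

\subsection{Stable vector bundles}

Let $E$ be a filtrable rank-2 bundle on $X$ with determinant $\delta$, and let
$K$ be any maximal line subsheaf. If the jumps of $E$ have lengths $l_F$, set
\[ \nu=\sum_F\frac{l_F}{m_F}. \]
By Lemma \ref{jumps} and \eqref{degrees}, we have $\nu=\deg\cO_X(D)$, and there
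is a $\Gamma$-equivariant extension
\begin{equation}\label{ext}
0\to\psi^*K\to\overline{\psi^*E}\to Q'\to0,\qquad
Q'=\psi^*\bigl(K^{-1}\otimes\delta(-D)\bigr).
\end{equation}
We apply to it the notation of \S\ref{without}; in particular, $\Gamma$ acts on
$V$.

Restricting $K$ and $K^{-1}\otimes\delta$ to the smooth fibres of $\pi$ defines
two sections $\Sigma_1$ and $\Sigma_2$ of the relative Jacobian, the horizontal
components of the spectral cover of $E$. They coincide exactly when $N$ is
trivial on the general fibre of $\pi'$, that is, in case (A).

\begin{theorem}\label{main}
Let $E$, $K$ and $\nu$ be as above.

(i) Suppose that $\Sigma_1=\Sigma_2$ and that \eqref{ext} splits on every fibre
of $\pi'$. Then $\overline{\psi^*E}=Q'\otimes\pi'^*V$. Set
\[ d=\frac1m\max_M\,(2\deg M-\deg V), \]
where $M$ runs over the $\Gamma$-invariant line subbundles of $V$. Then $E$ is
stable if and only if $\nu>d$.

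(ii) Suppose that $\Sigma_1=\Sigma_2$ and that \eqref{ext} splits on only
finitely many fibres, $mn$ in number. Then $E$ is stable if and only if $\nu>n$.

(iii) Suppose that $\Sigma_1\neq\Sigma_2$, and let $mn$ be the number of fibres
on which \eqref{ext} does not split. Then $E$ is stable if and only if
\[ \deg\delta/2-\nu-n<\deg K<\deg\delta/2. \]
\end{theorem}

\begin{proof}
Put $G=\overline{\psi^*E}=\psi^*\overline{E}$. As $\psi$ is finite, a maximal
line subsheaf of $\overline{E}$ pulls back to a $\Gamma$-invariant maximal line
subsheaf of $G$. Every invariant maximal $L'\subset G$ arises in this way.
Indeed, $(\psi_*L')^\Gamma$ is a subsheaf of rank one of
$(\psi_*G)^\Gamma=\overline{E}$; the pull-back of its saturation is maximal and
agrees with $L'$ generically, so it equals $L'$. By Lemma \ref{jumps}(ii), it
follows that $E$ is stable if and only if every invariant maximal line subsheaf
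of $G$ has degree less than $\deg\delta/2$.

Lemma \ref{extensions} lists the maximal line subsheaves of $G$. Their degrees
follow from \eqref{degrees} and the equality $\deg Q'=\deg\delta-\nu-\deg K$.

(i) The isomorphism $\mathrm{ev}$ is equivariant, so the invariant ones are the
$Q'\otimes\pi'^*M$ with $M$ invariant. The maximum defining $d$ exists, because
$H$ is invariant and the degrees of line subbundles of $V$ are bounded above.
Taking determinants gives $\deg\delta-\nu=2\deg Q'+(\deg V)/m$, so that
\[ 2\deg(Q'\otimes\pi'^*M)-\deg\delta=\frac{2\deg M-\deg V}{m}-\nu. \]
This is negative for every invariant $M$ if and only if $\nu>d$.

(ii) The only one is $\psi^*K$, and $\deg H=mn$. Hence
$n=\deg N=2\deg K-\deg\delta+\nu$, and $\deg K<\deg\delta/2$ if and only if
$\nu>n$.

(iii) There are two. The group $\Gamma$ preserves $\psi^*K$, so it preserves the
other one as well. Since $\deg A=mn$, their degrees are $\deg K$ and
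$\deg\delta-\nu-n-\deg K$. Both are less than $\deg\delta/2$ precisely when the
stated inequalities hold.
\end{proof}

\section{Examples}

Let $\omega_{X/B}=\cO_X\bigl(\sum(m_F-1)F\bigr)$ be the relative dualising
sheaf. Its degree $\sum(1-1/m_F)$ is zero if there are no multiple fibres, and
at least $1/2$ otherwise. The conditions printed in \cite[Theorem 3.9]{BM} for
the three cases are
\begin{equation}\label{printed}
\begin{array}{rl}
\text{(i)}&\nu>\deg\omega_{X/B},\\[2pt]
\text{(ii)}&\nu>n+\deg\omega_{X/B},\\[2pt]
\text{(iii)}&\deg\delta/2-\nu-n+\deg\omega_{X/B}<\deg K<\deg\delta/2.
\end{array}
\end{equation}
(The quotient in \eqref{ext} is also misprinted there; it is forced by the
determinant.) We show that (i) fails on every $X$, and that (ii) and (iii) fail
on every $X$ with a multiple fibre. In the remaining cases, \eqref{printed} is
what we proved in Theorem \ref{main}.

We use the standard way of adding a jump. Let $W$ be an extension of line
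bundles on $X$, let $F$ be a reduced fibre, and let $\lambda$ be a line bundle
of degree $2$ on $F$. The bundle $W^*|_F\otimes\lambda$ is an extension of line
bundles of degree $2$ on an elliptic curve, so it is globally generated. Having
rank two, it has a nowhere vanishing section, which is a surjection
$W|_F\to\lambda$. The bundle
\[ E_W=\ker(W\to\lambda)\otimes\cO_X(F) \]
contains $W$, and $E_W/W$ is a line bundle of degree $-2$ on $F$. Thus $E_W$ has
a single jump, of length one, and
\[ \overline{E_W}=W,\qquad\nu=1/m_F,\qquad\deg\delta=\deg(\det W)+\nu. \]

\begin{example}
Suppose that $X$ has no multiple fibres. Take $W=K\oplus\cO_X$, where $K$ is the
pull-back of a line bundle of degree $2$ on $B$. Then $E_W$ falls under case
(i), with $\nu=1$, and satisfies \eqref{printed}. It is not stable, since
$\deg K=2$ and $\deg\delta=3$.

The opposite implication fails too if $B$ has positive genus. For a stable
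rank-2 bundle $V$ on $B$, the bundle $\pi^*V$ has $\nu=0$ and $d<0$, so it is
stable. This also contradicts \cite[Corollary 3.8]{BM}. We claim no novelty for
the stability of these pull-backs, which we believe goes back at least to
\cite{T}.
\end{example}

\begin{example}
Suppose that $m_F\geq2$. Then $\nu\leq1/2\leq\deg\omega_{X/B}$ for every $E_W$,
so none of the conditions \eqref{printed} can hold with $n=0$.

Since $b_1(X)$ is odd, the degree map $\Pic^0(X)\to\mathbb{R}$ is surjective
(see \cite{G} and \cite[\S1.3]{LT}). Choose $\xi\in H^1(X,\cO_X)$ such that
$L=\exp\xi$ has irrational degree in $(-\nu,0)$. By \eqref{degrees}, $\psi^*L$
is not a pull-back from $B'$. Hence $\psi^*L$, and with it $\psi^*\xi$, is
non-trivial on the general fibre. Take $K=\cO_X$ and one of the following
bundles $W$.

(i) $W=\cO_X\oplus\cO_X$. This falls under case (i).

(ii) $W$ is the extension of $\cO_X$ by $\cO_X$ with class $\xi$. Here $\sigma$
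is a non-zero section of $\cO_{B'}$, so we are in case (ii) with $n=0$.

(iii) $W=\cO_X\oplus L$. This falls under case (iii), with $n=0$.

Each $W$ is an extension of line bundles of degree at most $0$. By
Lemma \ref{jumps}(ii), every line subsheaf of $E_W$ has degree at most $0$,
whereas $\deg\delta>0$. All three bundles $E_W$ are therefore stable, although
they violate \eqref{printed}.
\end{example}

\begin{remark}
The sheaf $\omega_{X/B}$ enters the proof of \cite[Proposition 3.4]{BM} through
the assertion that $\pi_*(\mathcal{F}(aF))=\pi_*\mathcal{F}$ for every locally
free sheaf $\mathcal{F}$ and $0\leq a<m_F$. This holds for $\mathcal{F}=\cO_X$.
For $\mathcal{F}=\cO_X(-F)$ and $a=1$, however, the two sides are $\cO_B$ and
$\cO_B(-\pi(F))$.
\end{remark}

\end{document}
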